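\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\lamin}{\lambda_{\min}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

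\begin{document}
\title{A short proof of Rayleigh-Taylor mixing\\ with local energy dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gebhard and Kolumb\'an proved a convex integration theorem for the inhomogeneous Euler equations with local energy inequality, and deduced that the flat Rayleigh-Taylor configuration has infinitely many locally dissipative mixing solutions. We give a short, self-contained proof of both results. Plane waves are localized by integrating in one horizontal variable, membership in the convex hull is shown by writing down a finite probability measure, and the energy balance of the subsolution follows from the fact that each phase has constant acceleration. The proof works in every dimension $n\geq 2$, and it gives the horizontal averages and the dissipation measure of the solutions exactly.
\end{abstract}

\section{Introduction}

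A heavy fluid resting on a lighter one is in equilibrium, but gravity amplifies disturbances of the interface between them. This is the Rayleigh-Taylor instability \cite{Rayleigh,Taylor}. Its simplest setting is the initial state
\begin{equation}\label{eq:data}
\rho_0(x)=\begin{cases}\rho_+,&x_n>0,\\ \rho_-,&x_n<0,\end{cases}\qquad v_0(x)=0,
\end{equation}
with $0<\rho_-<\rho_+$. In experiments such a state develops a turbulent layer of thickness proportional to $Agt^2$, where $g>0$ is the gravitational acceleration and $A=\frac{\rho_+-\rho_-}{\rho_++\rho_-}$ is the Atwood number.

For ideal fluids in a domain $\Omega$, the density $\rho$, velocity $v$ and pressure $p$ obey
\begin{equation}\label{eq:euler}
\begin{gathered}
\divv v=0,\qquad \partial_t\rho+\divv(\rho v)=0,\\
\partial_t(\rho v)+\divv(\rho v\otimes v)+\nabla p=-g\rho e_n,
\end{gathered}
\end{equation}
with $v\cdot\vec n=0$ on $\partial\Omega$. Weak solutions may create energy. One rules this out by asking that the dissipation measure $\nu$ satisfy
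\begin{equation}\label{eq:lei}
\nu:=\partial_t\Big(\tfrac12\rho\abs{v}^2+g\rho x_n\Big)+\divv\Big(\big(\tfrac12\rho\abs{v}^2+g\rho x_n+p\big)v\Big)\leq 0.
\end{equation}
The weak formulation is given in Appendix \ref{sec:defs}. We denote the total energy by $E(t)=\int_\Omega\frac12\rho\abs{v}^2+g\rho x_n\,dx$.

Mixing solutions starting from \eqref{eq:data} were first constructed in \cite{GKSz}, with $E(t)\leq E(0)$ for large Atwood numbers. Gebhard and Kolumb\'an \cite{GK} obtained \eqref{eq:lei} for all Atwood numbers. Their existence result \cite[Theorem 1.1]{GK} rests on a general convex integration theorem \cite[Theorem 1.5]{GK}. The purpose of this article is to prove both by a simpler argument. No result of \cite{GK} and no abstract convex integration theorem is used.

Following \cite{GK}, for $\lambda\in(0,1/2)$ we set
\[
F_\lambda(r):=-\lambda\frac{(\rho_+-r)(r-\rho_-)}{\rho_++\rho_--r},\qquad r\in[\rho_-,\rho_+],
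\]
and denote by $\bar\rho_\lambda(x_n,t)$ the entropy solution of
\begin{equation}\label{eq:riemann}
\partial_t\bar\rho+gt\,\partial_{n}\big(F_\lambda(\bar\rho)\big)=0,\qquad \bar\rho(\cdot,0)=\rho_0.
\end{equation}
It takes values strictly between $\rho_-$ and $\rho_+$ exactly in the mixing zone
\begin{equation}\label{eq:zone}
\sU_\lambda:=\Big\{(x,t)\in\Omega\times(0,T):-\frac{\lambda Agt^2}{1+A}<x_n<\frac{\lambda Agt^2}{1-A}\Big\}.
\end{equation}
Finally, let $\nu_\lambda:=(1-2\lambda)g^2tF_\lambda(\bar\rho_\lambda)\leq 0$.

\begin{theorem}\label{thm:RT}
Let $n\geq2$, $\Omega=\T^{n-1}\times(-L,L)$ with $\abs{\T}=1$, $\lambda\in(0,1/2)$ and $\delta\in(0,1]$. Let $T>0$ satisfy $\lambda AgT^2\leq(1-A)L$. Then \eqref{eq:data}--\eqref{eq:lei} has infinitely many bounded weak solutions on $\Omega\times(0,T)$ with the following properties.
\begin{enumerate}[(i)]
\item Almost everywhere $\rho\in\{\rho_-,\rho_+\}$, and $(\rho,v)=(\rho_0,0)$ outside $\sU_\lambda$.
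\item The dissipation measure is $\nu=(1-\delta)\nu_\lambda$.
\item For almost every $(x_n,t)$ we have $\int_{\T^{n-1}}\rho(x',x_n,t)\,dx'=\bar\rho_\lambda(x_n,t)$.
\item For almost every $t$,
\[
\frac{E(t)-E(0)}{\rho_+-\rho_-}=(1-\delta)\,\lambda^2\Big(\lambda-\frac12\Big)\frac{g^3t^4A^2}{3(1-A^2)}.
\]
\end{enumerate}
Moreover, some sequence of these solutions converges weakly in $L^2$ to $(\bar\rho_\lambda,0)$.
\end{theorem}

\begin{remark}
a) For $n=2,3$ and small $\delta$ this gives \cite[Theorem 1.1]{GK}. The construction there yields $\bar\rho_\lambda$ as a weak limit of solutions, whereas (iii) holds for each single solution.

b) The condition on $T$ says that the mixing zone does not reach the walls before time $T$.

c) For $\delta=1$ the solutions conserve energy locally.
\end{remark}

\subsection{The associated differential inclusion}

We work in the space $Z:=\R\times\R^n\times\R^n\times\mathcal S^{n\times n}\times\R^n$, where $\mathcal S^{n\times n}$ denotes the symmetric matrices. For $z=(\rho,v,m,S,h)\in Z$ we always write $e:=\frac12\tr S$. Consider the linear system
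\begin{equation}\label{eq:linear}
\cA[z]:=\begin{pmatrix}\divv v\\ \partial_t\rho+\divv m\\ \partial_tm+\divv S+g\rho e_n\\ \partial_te+\divv h+gm_n\end{pmatrix}=\begin{pmatrix}0\\0\\-\nabla p\\ \nu\end{pmatrix}
\end{equation}
and the pointwise constraint
\begin{equation}\label{eq:constraint}
z=\Phi_p(\rho,v),\qquad\rho\in\{\rho_-,\rho_+\},
\end{equation}
where
\[
\Phi_p(r,u):=\Big(r,\ u,\ ru,\ ru\otimes u,\ \big(\tfrac12r\abs{u}^2+p\big)u\Big).
\]
The second equation in \eqref{eq:linear} gives
\begin{equation}\label{eq:potential}
\partial_t(g\rho x_n)+\divv(gx_nm)=gm_n.
\end{equation}
Thus \eqref{eq:linear} and \eqref{eq:constraint} say that $(\rho,v,p)$ is a two-phase solution of \eqref{eq:euler} with dissipation measure $\nu$.

\subsection{Statement of results 1 -- Convex integration}

To a state $z\in Z$ with $\rho_-<\rho<\rho_+$ we attach the volume fractions, velocities and kinetic energies of the two phases,
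\[
\theta_\pm:=\frac{\abs{\rho-\rho_\mp}}{\rho_+-\rho_-},\qquad u_\pm:=\frac{m-\rho_\mp v}{\rho-\rho_\mp},\qquad T_\pm:=\tfrac12\rho_\pm\abs{u_\pm}^2.
\]
With the notation $\av{f_\pm}:=\theta_+f_++\theta_-f_-$ we have
\begin{equation}\label{eq:averages}
\av{1}=1,\qquad\av{\rho_\pm}=\rho,\qquad\av{u_\pm}=v,\qquad\av{\rho_\pm u_\pm}=m.
\end{equation}
The remaining information in $S$ and $h$ is carried by
\begin{equation}\label{eq:Rb}
R:=S-\av{\rho_\pm u_\pm\otimes u_\pm},\qquad b:=h-\av{T_\pm u_\pm}-\big(p+\tfrac12\tr R\big)v.
\end{equation}

For an open space-time set $\sU$, let $X_0(\sU)$ be the space of all $w\in\cC_c^\infty(\sU;Z)$, extended by zero, such that $\cA[w]=0$ and $\int w\,dx_1=0$ on every line in the $x_1$-direction. Let $X(\sU)$ be its closure in $L^2$.

\begin{theorem}\label{thm:CI}
Let $n\geq2$, $g\in\R$, and let $\sD$ be a bounded open subset of $\R^n\times\R$ or of $(\T^{n-1}\times\R)\times\R$. Let $z\in L^\infty(\sD;Z)$ and $p:\sD\to\R$. Assume that there are a nonempty open set $\sU\subset\sD$ and $\varepsilon>0$ such that \eqref{eq:constraint} holds almost everywhere in $\sD\setminus\sU$, while on $\sU$ the functions $z,p$ are continuous and bounded and
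\begin{equation}\label{eq:strict}
\rho_-<\rho<\rho_+,\qquad\sup_{\sU}\abs{u_\pm}<\infty,\qquad\varepsilon\abs{b}<\lamin(R).
\end{equation}
Then there is a sequence of pairwise distinct functions $z^j\in z+X(\sU)$, bounded in $L^\infty(\sD;Z)$, which satisfy \eqref{eq:constraint} almost everywhere in $\sD$ and converge to $z$ weakly in $L^2$.

In particular, if $z$ is a weak solution of \eqref{eq:linear}, then the $(\rho^j,v^j)$ are infinitely many weak solutions of \eqref{eq:euler}. They have the same initial data, boundary conditions, pressure and dissipation measure as $z$, and they agree with $(\rho,v)$ outside $\sU$.
\end{theorem}

A weak solution of \eqref{eq:linear} satisfying these hypotheses is called a \emph{subsolution} with mixing zone $\sU$. The case $g=0$, with $\sD$ a uniformly accelerated domain, contains \cite[Theorem 1.5]{GK}. Indeed, \eqref{eq:strict} is the hypothesis of that theorem in different notation, as we check in Appendix \ref{sec:defs}.

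\subsection{Statement of results 2 -- Subsolutions}

\begin{proposition}\label{prop:sub}
In the setting of Theorem \ref{thm:RT} there is a subsolution depending only on $(x_n,t)$, with initial data \eqref{eq:data}, mixing zone $\sU_\lambda$, $\rho=\bar\rho_\lambda$, $v=0$ and $\nu=(1-\delta)\nu_\lambda$.
\end{proposition}

Theorem \ref{thm:CI} is proved in Section \ref{sec:CI}. Proposition \ref{prop:sub} and Theorem \ref{thm:RT} are proved in Section \ref{sec:RT}.

\subsection{Related results}

\subsubsection{Local energy inequality}

The treatment of the Euler equations as a differential inclusion is due to De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}. The energy and its flux were made unknowns of the inclusion in \cite{GK22} for the homogeneous equations, in \cite{Markfelder} for the compressible ones, and in \cite{GK} for \eqref{eq:euler}. More recently, \cite{BMT} developed an abstract framework whose structural hypotheses have to be verified for each system; see \cite{BM} for an application with local energy inequality.

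\subsubsection{Comparison with the original proof}

From \cite{GK} we take the inclusion, condition \eqref{eq:strict}, and the density and momentum of the subsolution. We also take the observation that any two states satisfying \eqref{eq:constraint} are joined by a plane wave, so that only the ordinary convex hull matters. The rest differs as follows.

\emph{Waves.} In \cite[Lemma 2.1]{GK} several potentials are combined, with case distinctions on the frequency and the dimension, after gravity has been removed by an accelerated frame. Lemma \ref{lem:waves} solves the equations one after another for an $x_1$-derivative. There are no cases, and gravity is a lower order term. Solving underdetermined linear systems by differential operators is an old idea, see \cite[Section 2.3.8]{Gromov}.

\emph{Hull.} In \cite[Section 2.3]{GK} the constraints are relaxed in three successive lamination steps, with separate estimates for the $L^\infty$ bound. Proposition \ref{prop:hull} replaces these by one explicit convex combination.

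\emph{Iteration.} In place of the Baire category results cited in \cite{GK} we use a direct iteration. Lemmas \ref{lem:segment} and \ref{lem:perturb} are the standard steps of \cite{DS09,DS10}, included with proofs. A direct iteration already appears in \cite[Section 5]{DS09}. Ours converges by almost orthogonality. The same mechanism, with waves directed along eigenvectors of the Reynolds stress, is used in the short scheme of Demmel and Wiedemann \cite{DW} for the homogeneous equations with a bound on the total energy.

\emph{Subsolution.} The computation of $\nu$ and the passage to a strict subsolution in \cite[Sections 3.4, 3.5]{GK} are replaced by Lemma \ref{lem:accel} and formula \eqref{eq:k}.

We do not revisit the other results of \cite{GK}, such as the optimality of $\lambda=1/3$ (see also \cite{KO}) or the link with the bounds of \cite{KMW}.

\subsubsection{Moment and two-phase models}

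Reading a subsolution as the moments of a probability measure is familiar from \cite{SW}. The two-point distribution in Proposition \ref{prop:hull} is the classical two-node Gauss quadrature, which is used to match third moments in kinetic theory \cite{Fox}. Volume fractions and phase velocities are the usual variables of two-phase models for mixing layers \cite{GSS,Youngs}. In \cite{Youngs} the work of the drag between the phases is a source of turbulent kinetic energy, and \eqref{eq:k} is a rule of this kind.

\section{Convex integration via the Tartar framework}\label{sec:CI}

We write $y=(x,t)$ and $D:=\dim Z$. For a constant $\gamma>0$, to be fixed in Section \ref{sec:conclusion}, and for $p\in\R$ let
\[
K_p:=\big\{\Phi_p(r,u):r\in\{\rho_-,\rho_+\},\ \abs{u}\leq\gamma\big\},\qquad U_p:=\operatorname{int}K_p^{co},
\]
where $K_p^{co}$ is the convex hull.

\subsection{Localized plane waves}

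We oscillate in the directions
\[
\Lambda:=\big\{s\big(\Phi_p(r,u)-\Phi_p(r',u')\big):s,p,r,r'\in\R,\ u,u'\in\R^n,\ u-u'\notin\R e_1\big\}.
\]

\begin{lemma}\label{lem:waves}
Let $\zeta\in\Lambda$, let $B\subset\R^{n+1}$ be an open ball and $\chi\in\cC_c^\infty(B)$. There are $\eta\in\R^{n+1}\setminus\{0\}$ and $w_N\in X_0(B)$ such that, uniformly as $N\to\infty$,
\[
w_N(y)=\zeta\,\chi(y)\cos(N\eta\cdot y)+O(1/N).
\]
\end{lemma}

\begin{proof}
Write $\zeta$ as in the definition of $\Lambda$. As $u-u'\notin\R e_1$, there is $\xi\perp u-u'$ with $\xi_1=1$. Put $\tau:=-u\cdot\xi=-u'\cdot\xi$ and $\eta:=(\xi,\tau)$. The principal symbol of $\cA$ at $\eta$ is the linear map
\[
\cA_\eta z=(v\cdot\xi,\ \tau\rho+m\cdot\xi,\ \tau m+S\xi,\ \tau e+h\cdot\xi).
\]
It sends both $\Phi_p(r,u)$ and $\Phi_p(r',u')$ to $(-\tau,0,0,-p\tau)$. Hence $\cA_\eta\zeta=0$.

With all sums running over $j\geq2$, the system $\cA[w]=0$ for $w=(\rho,v,m,S,h)$ reads
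\begin{equation}\label{eq:triangular}
\begin{aligned}
\partial_1v_1&=-\textstyle\sum\partial_jv_j,\\
\partial_1m_1&=-\partial_t\rho-\textstyle\sum\partial_jm_j,\\
\partial_1S_{i1}&=-\partial_tm_i-\textstyle\sum\partial_jS_{ij}-g\rho\,\delta_{in}\qquad(i\geq2),\\
\partial_1S_{11}&=-\partial_tm_1-\textstyle\sum\partial_jS_{j1},\\
\partial_1h_1&=-\tfrac12\partial_t\tr S-\textstyle\sum\partial_jh_j-gm_n.
\end{aligned}
\end{equation}
Call a component \emph{free} if it carries no index $1$. Each right-hand side involves only free components and components from earlier lines.

Given $f\in\cC_c^\infty(B)$, let the free components of $w$ be those of $\zeta\,\partial_1^4f$. Solve \eqref{eq:triangular} from top to bottom, each time by cancelling one factor $\partial_1$. Then $v_1$, $m_1$ and $S_{i1}$, $i\geq2$, retain a factor $\partial_1^3$, next $S_{11}$ retains $\partial_1^2$, and $h_1$ retains $\partial_1$. Thus $w=\partial_1Pf$ for a $Z$-valued differential operator $P$ with constant coefficients and of order at most three. In particular $w\in X_0(B)$.

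Take $f=N^{-4}\chi\cos(N\eta\cdot y)$. The product rule gives $w=\zeta'\chi\cos(N\eta\cdot y)+O(1/N)$, where $\zeta'$ is the fourth order part of $\partial_1P$ evaluated at $\eta$. By construction $\zeta'$ has the same free components as $\zeta$, and $\cA_\eta\zeta'=0$. Since $\xi_1=1$, these triangular equations determine the other components. So $\zeta'=\zeta$.
\end{proof}

\subsection{The bounded convex hull}

\begin{proposition}\label{prop:hull}
Let $C>0$, $\gamma\geq5C+\sqrt{nC/\rho_-}$ and $p\in\R$. If $z\in Z$ satisfies
\[
\rho_-<\rho<\rho_+,\qquad\abs{u_\pm}<C,\qquad\tr R<C,\qquad\abs{b}<C\lamin(R),
\]
then $z\in U_p$.
\end{proposition}

\begin{proof}
The conditions are open, so it suffices to show $z\in K_p^{co}$.

For $s>0$ and $\kappa\in\R$, the equation $Y^2=\kappa Y+s$ has a positive and a negative root. Let $Y$ be the random variable with these two values and mean zero. The equation itself shows that
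\[
\E Y^2=s,\qquad\E Y^3=\kappa s,\qquad\abs{Y}\leq\abs{\kappa}+\sqrt s.
\]

Write $R=\sum_{i=1}^n\beta_if_i\otimes f_i$ with orthonormal $f_i$ and $0<\beta_i<C$. For each $i$ and each sign, let $Y$ be as above with
\[
s=\frac{n\beta_i}{\rho_\pm},\qquad\kappa=2\Big(\frac{b}{\beta_i}-u_\pm\Big)\cdot f_i,
\]
and set $V:=u_\pm+Yf_i$. Then $\abs{V}\leq C+4C+\sqrt{nC/\rho_-}\leq\gamma$. Moreover, $\E V=u_\pm$ and
\begin{align*}
\E\,V\otimes V&=u_\pm\otimes u_\pm+s\,f_i\otimes f_i,\\
\E\abs{V}^2V&=\abs{u_\pm}^2u_\pm+s\,u_\pm+s\,(2u_\pm\cdot f_i+\kappa)f_i.
\end{align*}
Therefore $K_p^{co}$ contains the point
\[
\E\,\Phi_p(\rho_\pm,V)=\Phi_p(\rho_\pm,u_\pm)+n\Big(0,\,0,\,0,\ \beta_if_i\otimes f_i,\ \tfrac12\beta_iu_\pm+(b\cdot f_i)f_i\Big).
\]
The average of these $2n$ points with weights $\theta_\pm/n$ is
\[
\av{\Phi_p(\rho_\pm,u_\pm)}+\big(0,\,0,\,0,\ R,\ \tfrac12(\tr R)v+b\big),
\]
which equals $z$ by \eqref{eq:averages} and \eqref{eq:Rb}.
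\end{proof}

On $U_p$ we have $\rho_-<\rho<\rho_+$, so every point of $U_p$ has positive distance from the compact set $K_p$.

\begin{lemma}\label{lem:segment}
For $z\in U_p$ there is $\zeta\in\Lambda$ with $z\pm\zeta\in U_p$ and $\abs{\zeta}>\frac1{3D}\dist(z,K_p)$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $z$ is a convex combination $\sum_{i=0}^D\alpha_iz_i$ of points $z_i=\Phi_p(r_i,u_i)\in K_p$. Let $\alpha_0$ be the largest weight. Since $z-z_0=\sum_{i\geq1}\alpha_i(z_i-z_0)$, some $i$ satisfies $\alpha_i\abs{z_i-z_0}\geq\dist(z,K_p)/D$. Since $\alpha_0\geq\alpha_i$, both points $z\pm\alpha_i(z_i-z_0)$ lie in $K_p^{co}$. Hence $\zeta:=\frac12\alpha_i(z_i-z_0)$ satisfies $z\pm\zeta\in U_p$ and the stated lower bound. Both properties survive a small change of $u_i$, by which we can arrange $u_i-u_0\notin\R e_1$, that is, $\zeta\in\Lambda$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

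Let $z,p,\sU,\varepsilon$ be as in Theorem \ref{thm:CI}. In the periodic case we intersect $\sU$ with an open period cell, which removes a null set. So we may assume $\sU\subset\R^{n+1}$. Norms and scalar products below are those of $L^2(\sU)$.

Choose $C$ larger than $1/\varepsilon$, $\sup_\sU\abs{u_\pm}$ and $\sup_\sU\tr S$, and fix $\gamma$ as in Proposition \ref{prop:hull}. Since $\tr R\leq\tr S$, that proposition shows that $z$ belongs to
\[
\mathcal Y:=\big\{\tilde z\in\cC^0(\sU;Z):\tilde z(y)\in U_{p(y)}\text{ for all }y\in\sU\big\}.
\]
This set is bounded in $L^\infty$, because $p$ is bounded. We abbreviate $d_{\tilde z}(y):=\dist(\tilde z(y),K_{p(y)})$.

\begin{lemma}\label{lem:perturb}
For every $\tilde z\in\mathcal Y$ there is a sequence $w_N\in X_0(\sU)$ with
\[
\tilde z+w_N\in\mathcal Y,\qquad w_N\rightharpoonup0,\qquad\norm{w_N}\geq\tfrac1{9D}\norm{d_{\tilde z}}.
\]
\end{lemma}

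\begin{proof}
The set $K_p$ is the image of $K_0$ under the invertible linear map that adds $pv$ to $h$. Hence $G:=\{(p,z):z\in U_p\}$ is open in $\R\times Z$, and $d_{\tilde z}$ is continuous.

By Lemma \ref{lem:segment} and continuity, each point of $\sU$ has a direction $\zeta\in\Lambda$ such that $\tilde z\pm\zeta\in U_p$ and $\abs{\zeta}>d_{\tilde z}/(3D)$ hold on all sufficiently small closed balls around it. By Vitali's covering theorem, finitely many disjoint such balls $\overline{B_i}\subset\sU$, with directions $\zeta_i$, carry at least half of $\int_\sU d_{\tilde z}^2$. Choose $\chi_i\in\cC_c^\infty(B_i;[0,1])$ with $\int\chi_i^2\geq\frac12\abs{B_i}$. Let $w_N$ be the sum over $i$ of the waves given by Lemma \ref{lem:waves} for $\zeta_i,\chi_i$.

By convexity of $U_p$, the compact sets $\{(p(y),\tilde z(y)+s\zeta_i):y\in\overline{B_i},\ \abs{s}\leq1\}$ lie in the open set $G$. So $\tilde z+w_N\in\mathcal Y$ for large $N$. The Riemann-Lebesgue lemma gives $w_N\rightharpoonup0$ and
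\[
\lim_{N\to\infty}\norm{w_N}^2=\frac12\sum_i\abs{\zeta_i}^2\int\chi_i^2\geq\frac{\norm{d_{\tilde z}}^2}{72D^2}>\frac{\norm{d_{\tilde z}}^2}{81D^2}.
\]
It remains to discard finitely many $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CI}]
Let $(\varphi_i)$ be a dense sequence in $L^2(\sU;Z)$, and fix $j\geq1$. Starting from $z_0:=z$, Lemma \ref{lem:perturb} yields $z_{k+1}\in\mathcal Y$ with $z_{k+1}-z_k\in X_0(\sU)$, $\norm{z_{k+1}-z_k}\geq\frac1{9D}\norm{d_{z_k}}$ and
\[
\abs{(z_{k+1}-z_k,f)}\leq2^{-k}/j\qquad\text{for }f\in\{z_0,\dots,z_k,\varphi_1,\dots,\varphi_j\}.
\]
For $l>k$ we get $\abs{(z_l-z_k,z_k)}\leq2^{1-k}$, and therefore
\[
0\leq\norm{z_l-z_k}^2\leq\norm{z_l}^2-\norm{z_k}^2+2^{2-k}.
\]
This shows first that $\liminf\norm{z_k}^2\geq\limsup\norm{z_k}^2$, so that the bounded sequence $\norm{z_k}^2$ converges. It then shows that $(z_k)$ is a Cauchy sequence. Call its limit $z^j$.

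We have $z^j-z\in X(\sU)$, and $\norm{d_{z^j}}=\lim\norm{d_{z_k}}\leq9D\lim\norm{z_{k+1}-z_k}=0$. Thus $z^j(y)\in K_{p(y)}$ almost everywhere in $\sU$. Outside $\sU$ we set $z^j:=z$.

The $z^j$ are uniformly bounded, and $\abs{(z^j-z,\varphi_i)}\leq2/j$ for $i\leq j$. Hence $z^j\rightharpoonup z$. No $z^j$ equals $z$, since $\rho^j\in\{\rho_-,\rho_+\}$ while $\rho_-<\rho<\rho_+$ on $\sU$. So a subsequence consists of pairwise distinct functions. Their components $(\rho^j,v^j)$ are distinct as well, by \eqref{eq:constraint}.

Finally, in the weak formulation of \eqref{eq:linear} the unknown is integrated against smooth functions. These integrals vanish on $X_0(\sU)$ by integration by parts, whatever the test functions do at the boundary or at $t=0$. By continuity they vanish on $X(\sU)$. So $z^j$ satisfies the same integral identities as $z$.
\end{proof}

\section{Application to Rayleigh-Taylor}\label{sec:RT}

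In this section all functions depend only on $(x_n,t)$. We write $F,\bar\rho,\sU$ for $F_\lambda,\bar\rho_\lambda,\sU_\lambda$.

\subsection{The motion of the two phases}

In terms of $s=\rho_++\rho_--r$ we have
\begin{equation}\label{eq:F}
F(r)=-\lambda\frac{(s-\rho_-)(\rho_+-s)}{s},\qquad F'(r)=\lambda\Big(\frac{\rho_+\rho_-}{s^2}-1\Big).
\end{equation}
So $F''>0$ and $F'(\rho_\pm)=\pm2\lambda A/(1\mp A)$. In the time variable $gt^2/2$, \eqref{eq:riemann} is a standard Riemann problem, and its entropy solution is the rarefaction wave
\begin{equation}\label{eq:fan}
F'(\bar\rho)=\frac{2x_n}{gt^2}\quad\text{in }\sU,\qquad\bar\rho=\rho_0\quad\text{outside }\sU.
\end{equation}
We set
\[
\rho:=\bar\rho,\qquad v:=0,\qquad m:=gtF(\bar\rho)e_n.
\]
Then the first two equations of \eqref{eq:linear} hold, and $\nu_\lambda=(1-2\lambda)gm_n$. The phase velocities $u_\pm$ are vertical, and we identify them with their last components.

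\begin{lemma}\label{lem:accel}
The velocities $u_\pm$ are bounded in $\sU$ and satisfy there
\[
\partial_t\theta_\pm+\partial_n(\theta_\pm u_\pm)=0,\qquad\rho_\pm(\partial_t+u_\pm\partial_n)u_\pm=\mp\lambda g(\rho_+-\rho_-).
\]
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:riemann}, because
\begin{equation}\label{eq:flux}
(\rho_+-\rho_-)\,\theta_\pm u_\pm=\pm m_n.
\end{equation}
Let $a:=\lambda g$ and $s:=\rho_++\rho_--\bar\rho$. By \eqref{eq:F} and \eqref{eq:fan},
\[
u_\pm=at\Big(\frac{\rho_\mp}{s}-1\Big)=\sqrt{\frac{\rho_\mp}{\rho_\pm}}\,W-at,\qquad W:=\sqrt{a^2t^2+2ax_n}.
\]
The first expression is bounded. The second gives
\[
(\partial_t+u_\pm\partial_n)W=\frac{a(at+u_\pm)}{W}=a\sqrt{\frac{\rho_\mp}{\rho_\pm}},
\]
and hence $(\partial_t+u_\pm\partial_n)u_\pm=a(\rho_\mp/\rho_\pm-1)$.
\end{proof}

By the first identity of the lemma,
\[
\partial_t\av{f_\pm}+\partial_n\av{f_\pm u_\pm}=\av{(\partial_t+u_\pm\partial_n)f_\pm}
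\]
for all smooth $f_\pm$. We apply this to $f_\pm=\rho_\pm u_\pm$ and to $f_\pm=T_\pm$. The second identity and \eqref{eq:flux} give
\begin{align}
\partial_tm_n+\partial_n\av{\rho_\pm u_\pm^2}&=\lambda g(\rho_++\rho_--2\bar\rho)\mathbf 1_\sU,\label{eq:momentum}\\
\partial_t\av{T_\pm}+\partial_n\av{T_\pm u_\pm}&=-2\lambda gm_n.\label{eq:energy}
\end{align}
By \eqref{eq:flux}, the three averages in these equations are bounded by a multiple of $\abs{m_n}$. They therefore vanish on the two parabolas bounding $\sU$ and as $t\to0$, and we extend them by zero. For $t>0$ they are then continuous and piecewise smooth, as are $\bar\rho$ and $m_n$. So \eqref{eq:momentum} and \eqref{eq:energy} hold in the sense of distributions in all of $\Omega\times(0,T)$.

\subsection{Passing to a strict subsolution}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
To make $R$ positive definite, we keep the fraction $\delta$ of the dissipated energy as kinetic energy of fluctuations. That is, we set
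\begin{equation}\label{eq:k}
k(x_n,t):=-\delta\int_0^t\nu_\lambda(x_n,t')\,dt'.
\end{equation}
The function $\nu_\lambda$ is continuous, negative in $\sU$ and zero elsewhere, and the time slices of $\sU$ increase. Hence $k$ is continuous, positive in $\sU$ and zero elsewhere. Define
\begin{gather*}
S:=\av{\rho_\pm u_\pm^2}e_n\otimes e_n+\frac{2k}{n}\id,\qquad h:=\av{T_\pm u_\pm}e_n,\\
p:=-\frac{2k}{n}-g\int_0^{x_n}\Big(\bar\rho+\lambda(\rho_++\rho_--2\bar\rho)\mathbf 1_\sU\Big)(\tilde x,t)\,d\tilde x.
\end{gather*}
These functions are bounded and continuous, in the case of $p$ by dominated convergence.

The matrix $S+p\id$ is diagonal and depends only on $(x_n,t)$, so the horizontal momentum equations in \eqref{eq:linear} hold. The vertical one is \eqref{eq:momentum}. Since $e=\av{T_\pm}+k$, equation \eqref{eq:energy} gives
\[
\partial_te+\divv h+gm_n=(1-2\lambda)gm_n+\partial_tk=(1-\delta)\nu_\lambda.
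\]

Outside $\sU$, and in particular near the walls for $t<T$, we have $z=(\rho_0,0,0,0,0)=\Phi_p(\rho_0,0)$. As $t\to0$, $z$ converges boundedly and almost everywhere to this state. Integration by parts and \eqref{eq:potential} therefore yield the identities of Definition \ref{def:weak}. Inside $\sU$ we have $\rho_-<\bar\rho<\rho_+$, $R=\frac{2k}{n}\id$ and $b=0$, and $u_\pm$ are bounded. So \eqref{eq:strict} holds with $\varepsilon=1$.
\end{proof}

\subsection{The total energy}

\begin{proof}[Proof of Theorem \ref{thm:RT}]
Apply Theorem \ref{thm:CI} to the subsolution of Proposition \ref{prop:sub}. This gives infinitely many solutions with (i) and (ii), and the weakly convergent sequence. The condition $\int_\T w\,dx_1=0$ is closed in $L^2$. It therefore holds almost everywhere for every $w\in X(\sU)$, which proves (iii).

For (iv), use test functions depending only on $t$ in the last identity of Definition \ref{def:weak}. For almost every $t$ this gives
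\[
E(t)-E(0)=(1-\delta)\int_0^t\int_\Omega\nu_\lambda\,dx\,dt'.
\]
We substitute $x_n=\frac12gt^2F'(r)$, integrate by parts using $F(\rho_\pm)=0$, and obtain
\[
\int_\Omega\nu_\lambda\,dx=\frac{1-2\lambda}{2}g^3t^3\int_{\rho_-}^{\rho_+}FF''\,dr=\Big(\lambda-\frac12\Big)g^3t^3\int_{\rho_-}^{\rho_+}(F')^2\,dr.
\]
By \eqref{eq:F}, the last integral equals
\[
\lambda^2\int_{\rho_-}^{\rho_+}\Big(\frac{\rho_+\rho_-}{s^2}-1\Big)^2ds=\lambda^2\frac{(\rho_+-\rho_-)^3}{3\rho_+\rho_-}=\lambda^2(\rho_+-\rho_-)\frac{4A^2}{3(1-A^2)}.
\]
Integrating in time gives (iv).
\end{proof}

\appendix
\section{Definitions and accelerated coordinates}\label{sec:defs}

\begin{definition}\label{def:weak}
Let $\Omega$ be a bounded domain or a periodic channel. Let $z$ and $p$ be bounded on $\Omega\times(0,T)$, and let $p$ have integrable boundary values. We call $z$ a weak solution of \eqref{eq:linear} with initial data $(\rho_0,v_0)$ if, for all scalar $\psi$ and vector-valued $\phi$ in $\cC_c^\infty(\overline\Omega\times[0,T))$,
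\begin{align*}
\iint v\cdot\nabla\psi&=0,\\
\iint\big(\rho\,\partial_t\psi+m\cdot\nabla\psi\big)+\int_\Omega\rho_0\psi(\cdot,0)&=0,\\
\iint\big(m\cdot\partial_t\phi+(S+p\id):\nabla\phi-g\rho\phi_n\big)+\int_\Omega\rho_0v_0\cdot\phi(\cdot,0)&=\int_0^T\!\!\int_{\partial\Omega}p\,\phi\cdot\vec n,\\
\iint\big((e+g\rho x_n)\partial_t\psi+(h+gx_nm)\cdot\nabla\psi\big)+\int_\Omega\mathcal E_0\,\psi(\cdot,0)&=-\nu[\psi].
\end{align*}
Here double integrals are over $\Omega\times(0,T)$, and $\mathcal E_0=\frac12\rho_0\abs{v_0}^2+g\rho_0x_n$. We call $(\rho,v,p)$ a weak solution of \eqref{eq:euler}, \eqref{eq:lei} if these identities hold for $z=\Phi_p(\rho,v)$ with $\nu\leq0$.
\end{definition}

This is the notion of solution in \cite[Definition A.1]{GK}. It remains to check that Theorem \ref{thm:CI} contains \cite[Theorem 1.5]{GK}.

That theorem concerns \eqref{eq:linear} without the gravity terms, on the set $\sD$ with time slices $\Omega+\frac12gt^2e_n$. Its unknowns $(\mu,w,m,h,\sigma,e)$, with $\sigma$ traceless, and its pressure $q$ correspond to
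\[
z=\big(\mu,\ w,\ m,\ \sigma+\tfrac2ne\id,\ h\big),\qquad p=q.
\]
The weak formulation on $\sD$ \cite[Definitions A.2, A.3]{GK} has different boundary terms, but they do not involve $z$. So the last paragraph of the proof of Theorem \ref{thm:CI} applies to it unchanged.

On the mixing zone, the hypotheses of \cite[Theorem 1.5]{GK} are that $z,p$ are continuous and bounded, $\rho_-<\rho<\rho_+$, $T_\pm$ are bounded, and
\begin{equation}\label{eq:GK}
\lambda_{\max}(\tilde M)+\varepsilon\abs{h-(e+p)v-\frac{T_+-T_-}{\rho_+-\rho_-}(m-\rho v)}<\frac2ne,
\end{equation}
where
\[
\tilde M=\frac{\rho\rho_-\rho_+v\otimes v-\rho_-\rho_+(m\otimes v+v\otimes m)+(\rho_++\rho_--\rho)m\otimes m}{(\rho_+-\rho)(\rho-\rho_-)}-\sigma.
\]
Inserting the definitions of $\theta_\pm$ and $u_\pm$ shows that the fraction in $\tilde M$ equals $\av{\rho_\pm u_\pm\otimes u_\pm}$. Hence $R=\frac2ne\id-\tilde M$. Next, \eqref{eq:averages} gives $m-\rho v=(\rho_+-\rho_-)\theta_+\theta_-(u_+-u_-)$, so
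\[
\frac{T_+-T_-}{\rho_+-\rho_-}(m-\rho v)=\av{T_\pm u_\pm}-\av{T_\pm}v.
\]
Since $e=\av{T_\pm}+\frac12\tr R$, the vector in \eqref{eq:GK} is $b$. Thus \eqref{eq:GK} reads $\varepsilon\abs{b}<\lamin(R)$. As $T_\pm$ are bounded exactly when $u_\pm$ are, the hypotheses coincide with \eqref{eq:strict}.

\end{document}
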